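\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{ques}{Question}
\newtheorem{exem}{Example}
\newtheorem{defi}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\mathrm{Diff}^1_+}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1:}\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\title{Limits of conjugates in $C^1$-regularity:\\ hyperbolic fixed points and arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\centerline{\bf Abstract}
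\medskip
For two arbitrary increasing $C^1$-diffeomorphisms $f,g$ of $[0,1]$, we determine when $g$ is the $C^1$-limit of a sequence of conjugates of $f$, and when the conjugacies can be chosen along a continuous path. Farinelli's criterion required the absence of interior hyperbolic fixed points. Our criterion rests on a theorem about actions of arbitrary groups on the interval or the circle: if a topological conjugacy between two $C^1$-actions preserves the derivatives at fixed points, then each action is the limit of a path of $C^1$-conjugates of the other.

We also prove that a group of diffeomorphisms of the interval, countable or not, can be conjugated towards the identity exactly when none of its elements has a hyperbolic fixed point. This answers a question of Farinelli and of Bonatti and Farinelli, and identifies the groups that embed in the centralizer of a $C^1$-contraction.
\par}

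\section{Introduction}

\subsection{Conjugacy classes of diffeomorphisms of the interval}

Throughout, $M$ is $[0,1]$ or $S^1=\R/\Z$, and all homeomorphisms preserve the orientation. The \emph{multiplier} of a diffeomorphism at a fixed point is its derivative there. The point is \emph{hyperbolic} if the multiplier is not $1$. An \emph{action} of a group $\Gamma$ is a homomorphism $\Gamma\to\Diff(M)$, and convergence of actions means convergence for each element of $\Gamma$. We identify a diffeomorphism with the action of $\Z$ that it generates. The following terminology comes from Farinelli \cite{Fa}.

\begin{defi}
An \emph{isotopy by conjugacy} from an action $\rho$ to an action $\sigma$ is given by a $C^1$-continuous path $(h_t)_{t\in[0,1)}$ in $\Diff(M)$, starting at $\id$, such that $h_t\rho h_t^{-1}\to\sigma$ in the $C^1$-topology as $t\to1$.
\end{defi}

\begin{ques}\label{q1}
Which $g\in\Diff([0,1])$ can be reached from a given $f$ by an isotopy by conjugacy, and which by a sequence of $C^1$-conjugates?
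\end{ques}

Farinelli proved that two diffeomorphisms lying above the identity on $(0,1)$ are joined by an isotopy by conjugacy as soon as their multipliers at $0$ and $1$ agree \cite[Theorem~1]{Fa}. Her main result \cite[Theorem~2]{Fa} treats Question~\ref{q1} when neither $f$ nor $g$ has a hyperbolic fixed point in $(0,1)$. It is expressed in terms of the \emph{signature}, which records the successive signs of $f-\id$. We remove the restriction on fixed points by enriching this invariant.

Call \emph{gap} of $f$ a component of $[0,1]\setminus\Fix(f)$, and let $H(f)$ be the set of hyperbolic fixed points, which may be infinite. The derivative $Df$ is uniformly continuous and takes the value $1$ in every gap. Therefore
\begin{equation}\label{finite}
\text{for each $\delta>0$, only finitely many gaps meet }\{|Df-1|>\delta\}.
\end{equation}
Hyperbolic fixed points are isolated in $\Fix(f)$, so they are endpoints of gaps. Hence only finitely many of them satisfy $|Df-1|>\delta$.

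\begin{defi}
The \emph{marked signature} $\Sigma(f)$ is the set of gaps and hyperbolic fixed points of $f$, ordered by position. A gap is labelled by the sign of $f-\id$ on it, and a point by its multiplier. We call the pair $(f,g)$ \emph{compatible} if:
\begin{itemize}
\item[\rm(C1)] $Df(0)=Dg(0)$ and $Df(1)=Dg(1)$;
\item[\rm(C2)] there is an increasing bijection $\theta\colon H(g)\to H(f)$ preserving multipliers (it is then unique);
\item[\rm(C3)] if $(p,q)$ is a gap of $g$ with $p,q\in H(g)$, then $(\theta(p),\theta(q))$ is a gap of $f$.
\end{itemize}
A map from a subset $E\subset\Sigma(g)$ to $\Sigma(f)$ is then called \emph{admissible} if it is non-decreasing, preserves labels, and agrees with $\theta$ on $E\cap H(g)$. It need not be injective.
\end{defi}

\begin{theo}\label{A}
Let $f,g$ be any two elements of $\Diff([0,1])$.
\begin{enumerate}
\item There is an isotopy by conjugacy from $f$ to $g$ if and only if $(f,g)$ is compatible and $\Sigma(g)$ carries an admissible map.
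\item Some sequence of $C^1$-conjugates of $f$ converges to $g$ in the $C^1$-topology if and only if $(f,g)$ is compatible and every finite subset of $\Sigma(g)$ carries an admissible map.
\end{enumerate}
\end{theo}

When there is no hyperbolic fixed point at all, compatibility is automatic. Merging gaps that are not separated by a change of sign then gives back Farinelli's criterion. Condition (C3) already matters when only $0$ and $1$ are hyperbolic.

\begin{exem}
Take $f,g\geq\id$ with multipliers $2$ at $0$ and $\frac12$ at $1$, with $\Fix(f)=\{0,\frac12,1\}$ and $\Fix(g)=\{0,1\}$. They have the same signature in the sense of \cite{Fa}. But every $C^1$-limit of conjugates of $f$ has a fixed point of multiplier $1$, and $g$ has none. So {\rm(C3)} must be added to \cite[Theorem~2]{Fa}, as stated in the 2012 preprint, when both endpoints are hyperbolic.
\end{exem}

\subsection{Conjugacy classes of group actions}

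On the circle, Bonatti and Guelman \cite{BG} showed that every conjugacy class is $C^1$-dense among the diffeomorphisms with a given irrational rotation number. Their proof, like Farinelli's, perturbs a single map along its orbits. Navas \cite{Na} handled finitely generated nilpotent groups through the cohomological equation, in the case where the limit is an action by isometries. The next theorem, from which we deduce Theorem~\ref{A}, has no hypothesis on the group or on the dynamics.

\begin{theo}\label{B}
Let $\rho,\sigma$ be actions of an arbitrary group $\Gamma$ on $M$, and let $\varphi$ be a homeomorphism with $\varphi\rho\varphi^{-1}=\sigma$. The following are equivalent:
\begin{enumerate}
\item $\varphi$ preserves multipliers: $D\sigma(\gamma)(\varphi(x))=D\rho(\gamma)(x)$ whenever $\rho(\gamma)(x)=x$;
\item there are $h_n\in\Diff(M)$ with $h_n\to\varphi$ uniformly and $h_n\rho h_n^{-1}\to\sigma$ in the $C^1$-topology;
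\item there is an isotopy by conjugacy from $\rho$ to $\sigma$ with $h_t\to\varphi$ uniformly.
\end{enumerate}
\end{theo}

For $\Gamma=\Z$ acting on $[0,1]$ without interior fixed point, this gives \cite[Theorem~1]{Fa}, with the additional freedom to prescribe the limit of $h_t$. For minimal actions it settles the analogue of Question~\ref{q1}.

\begin{coro}\label{minimal}
Let $\rho,\sigma$ be minimal actions of a group on $S^1$. Then $\sigma$ is a $C^1$-limit of a sequence of $C^1$-conjugates of $\rho$ if and only if some topological conjugacy between them preserves multipliers. In that case there are isotopies by conjugacy in both directions.
\end{coro}

\subsection{Isotopy to the identity and centralizers of contractions}

A group or an action is \emph{without hyperbolic fixed point} if each of its elements is. The next question is raised after Question~3 in \cite{Fa}. It is also Question~4 of Bonatti and Farinelli \cite{BF}, who attribute to Navas the suggestion that the answer might be positive, perhaps for finitely presented groups.

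\begin{ques}\label{q2}
Is every subgroup of $\Diff([0,1])$ without hyperbolic fixed point isotopic by conjugacy to the identity?
\end{ques}

The answer is known to be positive for cyclic groups \cite{Fa} and finitely generated nilpotent groups \cite{Na}. It is also positive for the groups built in \cite{BF} by extensions and increasing unions, which include some free groups. To our knowledge the question has remained open even for finitely generated groups.

\begin{theo}\label{C}
Let $G$ be any subgroup of $\Diff(M)$, possibly uncountable. There is an isotopy by conjugacy from $G$ to an action by isometries if and only if $G$ is without hyperbolic fixed point.
\end{theo}

On the interval the limit is the trivial action, so the answer to Question~\ref{q2} is yes. By \cite[Theorem~3]{Fa}, a group of diffeomorphisms of a segment $J\subset(0,\infty)$ is isotopic by conjugacy to the identity exactly when it is the restriction to $J$ of a subgroup of the $C^1$-centralizer of a $C^1$-contraction of $[0,\infty)$. Hence:

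\begin{coro}
A subgroup of $\Diff(J)$ embeds in this way in the centralizer of a contraction if and only if it is without hyperbolic fixed point.
\end{coro}

\subsection{Actions that are not topologically conjugate}

In the absence of hyperbolic fixed points, Farinelli's criterion is purely topological. This feature persists for a large class of groups.

\begin{theo}\label{D}
Let $\Gamma$ be finitely generated of subexponential growth, and let $\rho,\sigma$ be actions of $\Gamma$ on $M$ without hyperbolic fixed point. Suppose that $\varphi_t\rho\varphi_t^{-1}\to\sigma$ uniformly, for a sequence (resp.\ a $C^0$-continuous path) of homeomorphisms $\varphi_t$. Then $\sigma$ is a $C^1$-limit of $C^1$-conjugates of $\rho$ (resp.\ there is an isotopy by conjugacy from $\rho$ to $\sigma$).
\end{theo}

\begin{coro}\label{free}
Given two free actions of $\Z^d$ on $S^1$ with the same rotation numbers, there is an isotopy by conjugacy from either one to the other.
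\end{coro}

For $d=1$ this answers \cite[Question~1]{BG}. For $d=2$ it answers \cite[Question~2]{BG} when $1$ and the two rotation numbers are rationally independent. The case where the initial action is by rotations is asked about in \cite[\S II]{Na}.

\paragraph{Origin of the methods.}
The translation into a cohomological equation, and the use of convexity to turn sequences into paths, are due to Navas (see \cite{Na}, the appendix of \cite{Fa}, and \cite[Theorem~1.1]{BF}). Producing a fixed point from a non-zero Lyapunov exponent is classical; see \cite{DKN} in class $C^1$ and \cite{KP} in Liv\v{s}ic theory. The supremum in Section~\ref{s2} is the usual construction of sub-actions in ergodic optimization \cite{Je}. Section~\ref{s5} uses the weighted average from \cite[Th\'eor\`eme~A]{Na}, where it is credited to Deroin.

The main new ingredient is Proposition~\ref{spread}. It moves a conjugacy to a prescribed position while nearly preserving the cohomological equation. Its kernel is modelled on the Liouville measure, whose use for groups of diffeomorphisms is described in \cite{Na2}.

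\medskip
We write $\|\cdot\|$ for the supremum norm, $\dist$ for the uniform distance between maps, and $|J|$ for the length of an interval.

\section{Groups without hyperbolic fixed point: proof of Theorem~\ref{C}}\label{s2}

\subsection{Statement of the result}

Fix an action $\rho$, write $\gamma x=\rho(\gamma)(x)$, and put $c_1(\gamma,x)=\log D\rho(\gamma)(x)$. We treat two situations together:
\begin{itemize}
\item[(I)] $c_2=0$;
\item[(II)] $c_2(\gamma,x)=\log D\sigma(\gamma)(\varphi(x))$, with $\sigma$ and $\varphi$ as in Theorem~\ref{B}.
\end{itemize}
Let $c=c_1-c_2$ and $N(\gamma)=\max_i\|c_i(\gamma,\cdot)\|$. Then $N(\gamma^{-1})=N(\gamma)$, and $c$, $c_1$, $c_2$ satisfy the cocycle relation $c(\gamma\gamma',x)=c(\gamma,\gamma'x)+c(\gamma',x)$.

\begin{prop}\label{livsic}
Assume that $c(\gamma,x)=0$ whenever $\gamma x=x$. For every finite symmetric set $S\subset\Gamma$ and every $\eps>0$, there is a continuous $u\colon M\to\R$ such that, for all $x$,
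\begin{align}
|c(s,x)+u(sx)-u(x)|&\leq\eps &&\text{if }s\in S,\label{u1}\\
|u(\gamma x)-u(x)|&\leq 2N(\gamma)+\eps &&\text{if }N(\gamma)\leq1.\label{u2}
\end{align}
\end{prop}

Inequality \eqref{u2} serves to pass from finite sets to the whole group, through the next lemma.

\begin{lem}\label{dense}
There are finite symmetric sets $S_1\subset S_2\subset\cdots\subset\Gamma$ with the following property. Let $U_n$ be continuous functions on $M$, and put
\[\delta_n(\gamma)=\sup_x|c(\gamma,x)+U_n(\gamma x)-U_n(x)|.\]
Suppose that, for some constant $K$, we have $\delta_n\leq K/n$ on $S_n$ and $\delta_n\leq K(N+1/n)$ on $\{N\leq1\}$. Then $\delta_n(\gamma)\to0$ for every $\gamma\in\Gamma$.
\end{lem}

\head{Proof}
Since $C(M)^2$ is separable, we can choose the $S_n$ so that the pairs $(c_1(s,\cdot),c_2(s,\cdot))$, $s\in\bigcup S_n$, are dense among the pairs coming from $\Gamma$. The cocycle relation gives $N(\gamma s^{-1})=\max_i\|c_i(\gamma,\cdot)-c_i(s,\cdot)\|$, which can thus be made arbitrarily small. It also gives $\delta_n(\gamma)\leq\delta_n(\gamma s^{-1})+\delta_n(s)$. So $\limsup\delta_n(\gamma)\leq KN(\gamma s^{-1})$ once $N(\gamma s^{-1})\leq1$.
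\fin

\head{Proof of Theorem~\ref{C} from Proposition~\ref{livsic}}
Having a fixed point with a given multiplier is preserved by $C^1$-conjugacy and by $C^1$-limits. So the condition is necessary.

Conversely, apply Proposition~\ref{livsic} in situation (I), with $S=S_n$ and $\eps=1/n$, and call $U_n$ the resulting function. Let $h_n$ be the diffeomorphism fixing $0$ whose derivative is proportional to $e^{U_n}$. By Lemma~\ref{dense} with $K=3$,
\[\|\log D(h_ngh_n^{-1})\|=\delta_n(g)\to0\qquad\text{for all }g\in G.\]
The inequality $\|\log D(hgh^{-1})\|\leq\eta$ means $e^{-\eta}Dh\leq(Dh\circ g)\,Dg\leq e^\eta Dh$, which is a convex condition on $Dh$. Interpolating linearly between the derivatives of $\id,h_1,h_2,\dots$, we get a path $h_t$ with $D(h_tgh_t^{-1})\to1$ uniformly for each $g$.

On the interval, this implies $h_tgh_t^{-1}\to\id$. On the circle, the displacement function of $h_tgh_t^{-1}$ has oscillation tending to $0$, and its range contains the rotation number of $g$. Hence $h_tgh_t^{-1}$ tends to the corresponding rotation.
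\fin

\subsection{Proof of Proposition~\ref{livsic}}

Let $\mathcal A_0\subset\mathrm{Homeo}_+(M)\times C(M)\times C(M)$ consist of the triples
\[\big(\rho(s),\,c_1(s,\cdot),\,c_2(s,\cdot)\big),\ s\in S,\qquad\text{and}\qquad\big(\rho(\gamma),\,-N(\gamma),\,N(\gamma)\big),\ N(\gamma)\leq1.\]
If $(T,p,q)\in\mathcal A_0$ comes from $\gamma$, then $p\leq c_1(\gamma,\cdot)$ and $q\geq c_2(\gamma,\cdot)$. In the second family the maps are uniformly bi-Lipschitz and the functions are constants in $[-1,1]$. So the uniform closure $\mathcal A$ of $\mathcal A_0$ is compact. By passing to the limit, every $(T,p,q)\in\mathcal A$ and every interval $J$ satisfy
\begin{equation}\label{lengths}
|T^{-1}J|\leq e^{-\inf_J p\circ T^{-1}}|J|,\qquad\text{and, in situation (II),}\quad|\varphi(TJ)|\leq e^{\sup_Jq}|\varphi(J)|.
\end{equation}

Write elements of $\mathcal A^\Z$ as $\omega=(T_i,p_i,q_i)_{i\in\Z}$. On the compact metrizable space $\mathcal A^\Z\times M$, consider the homeomorphism $F(\omega,x)=(\mathrm{shift}(\omega),T_0x)$ and the continuous functions $P(\omega,x)=p_0(x)$ and $Q(\omega,x)=q_0(x)$.

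\head{Claim}
\emph{Every ergodic $F$-invariant probability $\nu$ satisfies $\int(P-Q)\,d\nu\leq0$.}

\head{Proof of the claim}
Suppose that $\int(P-Q)\,d\nu>0$. Then $\int Q\,d\nu<0$ or $\int P\,d\nu>0$. Choose $(\omega,x)$ which, in both time directions, is recurrent and satisfies Birkhoff's theorem for $P$ and $Q$. Let $x_i$ be the second coordinate of $F^i(\omega,x)$.

Assume first that $\int Q\,d\nu=-3\chi<0$. We are then in situation (II), because $Q\geq0$ in (I). Choose $A\geq1$ with $\exp\sum_{0\leq i<n}q_i(x_i)\leq Ae^{-2\chi n}$ for all $n\geq0$. By equicontinuity, there is $R\in(0,1)$ such that each $q_i$ oscillates by at most $\chi$ on every interval $J$ with $|\varphi(J)|\leq R$. Let $I$ be a compact interval which is a neighbourhood of $x$ in $M$, with $|\varphi(I)|\leq R/A$. Put $I_n=T_{n-1}\cdots T_0(I)$. By \eqref{lengths} and induction,
\[|\varphi(I_n)|\leq|\varphi(I)|\exp\sum_{0\leq i<n}(q_i(x_i)+\chi)\leq Re^{-\chi n}.\]
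Thus $|I_n|\to0$. By recurrence, Birkhoff's theorem and the equicontinuity of the $p_i-q_i$, there is $n$ such that $I_n$ lies in the interior of $I$ relative to $M$, and
\[\sum_{0\leq i<n}(p_i-q_i)(T_{i-1}\cdots T_0\,y)>0\qquad\text{for all }y\in I.\]
Both properties persist if we replace these $n$ triples by close enough elements of $\mathcal A_0$. The composition $T_{n-1}\cdots T_0$ then becomes some $\rho(\gamma)$, which fixes a point $y\in I$. The sum above is at most $c(\gamma,y)$, so $c(\gamma,y)>0$. This contradicts the hypothesis.

If $\int P\,d\nu=3\chi>0$, we argue backwards in time. The first inequality in \eqref{lengths} and the equicontinuity of the $p_i\circ T_i^{-1}$ give, by the same induction, $|T_{-n}^{-1}\cdots T_{-1}^{-1}(I)|\to0$ for a small enough $I$. For a suitable $n$, this interval lies in the interior of $I$, and
\[\sum_{1\leq i\leq n}(p_{-i}-q_{-i})(T_{-i}^{-1}\cdots T_{-1}^{-1}y)>0\qquad\text{for all }y\in I.\]
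After perturbation, $T_{-1}\cdots T_{-n}$ becomes some $\rho(\gamma)$ with a fixed point $y\in I$, and again $c(\gamma,y)>0$.
\fin

It follows that there is $n_0$ such that all Birkhoff sums of $P-Q-\eps$ of length $n\geq n_0$ are negative. Otherwise, empirical measures would accumulate on an invariant probability with $\int(P-Q)\geq\eps$, and one of its ergodic components would contradict the claim. Define
\[u(x)=\sup_{n\geq0}\ \max_{\omega\in\mathcal A^\Z}\ \sum_{0\leq i<n}(P-Q-\eps)(F^i(\omega,x)).\]
The empty sum is $0$, so only the values $n<n_0$ matter, and $u$ is continuous. Putting a triple $(T,p,q)\in\mathcal A$ in front of an arbitrary finite word gives
\[u(x)\geq p(x)-q(x)-\eps+u(Tx).\]
The triples attached to $s$ and $s^{-1}$ yield \eqref{u1}. Those attached to $\gamma$ and $\gamma^{-1}$ yield \eqref{u2}.
\fin

\section{Isotopies between conjugate actions: proof of Theorem~\ref{B}}\label{s3}

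\subsection{Statement of the result}

In situation (II), Proposition~\ref{livsic} provides a diffeomorphism $h$ such that the derivative of $h\rho(s)h^{-1}$ at $h(x)$ is close to that of $\sigma(s)$ at $\varphi(x)$. To compare the two maps, we need $h$ to be close to $\varphi$. We achieve this by multiplying $Dh$ by an almost invariant function.

\begin{prop}\label{spread}
Let $\mathcal S\subset\Diff(M)$ be finite and symmetric, and let $\eps>0$. Let $m$ be a finite measure on $M$, with full support, such that
\[m(sJ)\geq e^{-\eps}\int_JDs\,dm\]
for all $s\in\mathcal S$ and all open intervals $J$. Then there are positive continuous functions $w_r$, $r>0$, such that:
\begin{itemize}
\item[\rm(a)] $w_r\,m\to\Leb$ weakly as $r\to0$;
\item[\rm(b)] $w_r\circ s\leq e^{5\eps}w_r$ for all $s\in\mathcal S$;
\item[\rm(c)] $w_r\circ g\leq e^{4a+b}w_r$ whenever $g\in\Diff(M)$ and $a,b\geq0$ satisfy $\|\log Dg\|\leq a$ and $m(gJ)\geq e^{-b}m(J)$ for all open intervals $J$.
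\end{itemize}
\end{prop}

The next lemma spares us any further care about $C^1$-continuity in the parameter.

\begin{lem}\label{path}
Let $(\varphi_t)_{t\in[0,1)}$ be a $C^0$-continuous path of homeomorphisms. Let $k_t\in\Diff(M)$ be any family, not necessarily continuous, such that $\dist(k_t,\varphi_t)\to0$ and $k_t\rho k_t^{-1}\to\sigma$ in the $C^1$-topology. Then there is an isotopy by conjugacy from $\rho$ to $\sigma$ with $\dist(h_t,\varphi_t)\to0$.
\end{lem}

\head{Proof}
Choose $0<t_1<t_2<\cdots$ tending to $1$ such that the diameter of $\{\varphi_t:t_n\leq t\leq t_{n+1}\}$ tends to $0$. On $[0,t_1]$, let $h_t$ join $\id$ to $k_{t_1}$ in $\Diff(M)$. On $[t_n,t_{n+1}]$, let $h_t$ interpolate linearly between $k_{t_n}$ and $k_{t_{n+1}}$, using nearest lifts if $M=S^1$.

Fix $\gamma$, let $t\in[t_n,t_{n+1}]$, and let $k$ be $k_{t_n}$ or $k_{t_{n+1}}$. As $n\to\infty$ we have $\dist(h_t,k)\to0$. So, uniformly in $x$,
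\[D(k\circ\rho(\gamma))(x)=e^{o(1)}\,D\sigma(\gamma)(h_t(x))\,Dk(x).\]
Taking the convex combination of these two relations gives the same relation with $h_t$ in place of $k$. Moreover $\dist(h_t\rho(\gamma),\sigma(\gamma)h_t)\to0$, because this holds for $k$. Hence $h_t\rho(\gamma)h_t^{-1}\to\sigma(\gamma)$ in the $C^1$-topology.
\fin

\head{Proof of Theorem~\ref{B} from Proposition~\ref{spread}}
Clearly 3 implies 2. Lemma~\ref{path} with $\varphi_t=\varphi$ gives the converse. If 2 holds and $\gamma x=x$, then
\[D\rho(\gamma)(x)=D(h_n\rho(\gamma)h_n^{-1})(h_n(x))\to D\sigma(\gamma)(\varphi(x)),\]
which proves 1.

Assume 1. Let $u$ be given by Proposition~\ref{livsic} in situation (II), with $S=S_n$ and $\eps=1/n$. The measure $m=\varphi_*(e^u\,dx)$ has full support, and
\[m(\sigma(\gamma)J)=\int_{\varphi^{-1}(J)}e^{u(\gamma x)+c_1(\gamma,x)}\,dx.\]
By \eqref{u1}, Proposition~\ref{spread} applies to $\mathcal S=\sigma(S_n)$. By \eqref{u2}, if $N(\gamma)\leq1$, then (c) applies to $\sigma(\gamma)^{\pm1}$ with $a=N(\gamma)$ and $b=3N(\gamma)+\eps$. Thus, whatever $r$ is, the function $U_n=u+\log w_r\circ\varphi$ satisfies
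\[\delta_n\leq6/n\ \text{ on }S_n,\qquad\delta_n\leq11N+2/n\ \text{ on }\{N\leq1\}.\]

Let $h_n$ be the diffeomorphism with $h_n(0)=\varphi(0)$ and derivative proportional to $e^{U_n}$. Then $h_n\varphi^{-1}$ fixes $\varphi(0)$ and sends the normalization of $w_rm$ to $\Leb$. By (a), we can choose $r$ so that $\dist(h_n,\varphi)<1/n$. Then $h_n\rho h_n^{-1}\to\sigma$ uniformly. Finally, Lemma~\ref{dense} gives, for every $\gamma$,
\[\|\log D(h_n\rho(\gamma)h_n^{-1})\circ h_n-\log D\sigma(\gamma)\circ\varphi\|=\delta_n(\gamma)\to0.\]
Since $h_n\to\varphi$ uniformly, this proves 2.
\fin

\head{Proof of Corollary~\ref{minimal}}
By Theorem~\ref{B}, it suffices to show that if $\sigma_n=h_n\rho h_n^{-1}\to\sigma$, then a subsequence of $(h_n)$ converges uniformly to a homeomorphism. We may assume that $\mu_n=(h_n^{-1})_*\Leb$ and $\mu_n'=(h_n)_*\Leb$ have weak limits $\mu$ and $\mu'$. For each $\gamma$ there is $L$, independent of $n$, with $\rho(\gamma)_*\mu_n\leq L\mu_n$ and $\sigma_n(\gamma)_*\mu'_n\leq L\mu'_n$. In the limit, the support of $\mu$ is $\rho$-invariant and that of $\mu'$ is $\sigma$-invariant. By minimality, both are the whole circle.

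Hence, for each $\delta>0$, the lengths $|h_n(J)|$ and $|h_n^{-1}(J)|$ are bounded below, uniformly in $n$ and in the intervals $J$ with $|J|\geq\delta$. So $(h_n^{-1})$ and $(h_n)$ are equicontinuous, and the Arzel\`a--Ascoli theorem concludes.
\fin

\subsection{Averaging over intervals: proof of Proposition~\ref{spread}}

Consider the space of open intervals $J=(y,y+t)\subset M$, $0<t<1$, with the measure $dJ=dy\,dt$. A diffeomorphism $g$ acts on this space with Jacobian $\mathrm{Jac}_g(J)=Dg(y)\,Dg(y+t)$.

Choose $L>1$ with $L^{-1}\leq Ds\leq L$ for all $s\in\mathcal S$, and $\alpha\in(0,1)$ with $L^\alpha\leq e^\eps$. Choose $R\in(0,1)$ such that each $\log Ds$ oscillates by at most $\eps$ on intervals of length at most $R$. Put
\[\kappa_r(t)=\frac\alpha2\min\{(t/r)^\alpha,(r/t)^\alpha\}.\]
The measure $\kappa_r(t)\,dt/t$ is a probability on $(0,\infty)$ which concentrates at $0$ as $r\to0$. Also $\kappa_r(\lambda t)\leq\max(\lambda,\lambda^{-1})^\alpha\kappa_r(t)$ for all $\lambda>0$. Define
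\[k^*(J)=\frac{\kappa_r(|J|)}{|J|\,m(J)},\qquad k(J)=\min\{k^*(J),\,\Lambda|J|^{\alpha-2}\},\qquad v(x)=\int_{J\ni x}k(J)\,dJ.\]
Here $\Lambda=\Lambda(r)$ is chosen so large that $\int(k^*-k)(J)\,m(J)\,dJ<r$. This is possible because $\int k^*(J)\,m(J)\,dJ\leq1$.

For fixed $t$, the integral over $y\in(x-t,x)$ in the definition of $v$ is continuous in $x$ and at most $\Lambda t^{\alpha-1}$. By dominated convergence, $v$ is continuous. Since $m$ has full support, $m(J)$ is bounded below for $|J|>R/L$. So the positive number
\[e_r=\int_{|J|>R/L}k^*(J)\,dJ\]
is $O(r^\alpha)$. We set $w_r=v+e_r/(5\eps)$.

\head{Proof of (a)}
For $\xi\in C(M)$, Fubini's theorem gives
\[\int\xi v\,dm=\iint\Big(\frac1{m(J)}\int_J\xi\,dm\Big)\,dy\,\frac{\kappa_r(t)\,dt}{t}+O(r\|\xi\|).\]
As $t\to0$, the mean in parentheses differs from $\xi(y)$ by a uniformly small amount. So the right-hand side tends to $\int\xi(y)\,dy$ as $r\to0$. Since $e_r\to0$, (a) follows.

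\head{Proof of (b)}
Let $s\in\mathcal S$, $|J|\leq R$ and $\lambda=|sJ|/|J|$. On $\overline J$ we have $e^{-\eps}\lambda\leq Ds\leq e^\eps\lambda$. Therefore
\[m(sJ)\geq e^{-2\eps}\lambda\,m(J),\qquad\kappa_r(|sJ|)\leq e^\eps\kappa_r(|J|),\qquad\mathrm{Jac}_s(J)\leq e^{2\eps}\lambda^2.\]
When $J$ is replaced by $sJ$, both terms in the minimum defining $k$ are thus multiplied by at most $e^{3\eps}\lambda^{-2}$. Hence $k(sJ)\,\mathrm{Jac}_s(J)\leq e^{5\eps}k(J)$. If instead $|J|>R$, then $|sJ|>R/L$. Splitting the integral accordingly,
\[v(sx)=\int_{J\ni x}k(sJ)\,\mathrm{Jac}_s(J)\,dJ\leq e^{5\eps}v(x)+e_r.\]
So $w_r(sx)\leq e^{5\eps}v(x)+(1+5\eps)e_r/(5\eps)\leq e^{5\eps}w_r(x)$.

\head{Proof of (c)}
For intervals of every length, $k(gJ)\leq e^{2a+b}k(J)$ and $\mathrm{Jac}_g(J)\leq e^{2a}$. The same change of variables gives $v\circ g\leq e^{4a+b}v$, and (c) follows.
\fin

\section{Arbitrary diffeomorphisms of the interval: proof of Theorem~\ref{A}}\label{s4}

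\subsection{The conditions are necessary}

Suppose that $f_t=h_tfh_t^{-1}\to g$, where $t\to1$ either along a sequence or continuously. Condition (C1) is clear.

Let $p\in H(g)$. In a small fixed neighbourhood of $p$, the map $f_t$ eventually has exactly one fixed point $p_t$. We have $p_t\to p$ and $Df_t(p_t)\to Dg(p)$. The multipliers of $f_t$ are those of $f$, which accumulate only at $1$. So eventually $Df_t(p_t)=Dg(p)$.

Conversely, for $\lambda\neq1$, the fixed points of $f_t$ with multiplier $\lambda$ can accumulate only on fixed points of $g$ with multiplier $\lambda$. So eventually they are exactly the points $p_t$ with $Dg(p)=\lambda$. These sets are finite and $h_t$ is increasing. Hence $h_t^{-1}(p_t)$ is eventually a constant $\theta(p)$, and $\theta$ satisfies (C2). If $(p,q)$ is a gap of $g$ with hyperbolic endpoints, then $f_t$ eventually has no fixed point between $p_t$ and $q_t$. This gives (C3).

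Choose a point $x_B$ in each gap $B$ of $g$. Eventually $h_t^{-1}(x_B)$ lies in a gap $\Phi_t(B)$ of $f$ with the same sign as $B$. On any finite subset of $\Sigma(g)$, the map $\Phi_t$, extended by $\theta$, is eventually admissible. If $h_t$ is a continuous path, then each $\Phi_t(B)$ is eventually constant, by connectedness. The final values then define an admissible map on all of $\Sigma(g)$.
\fin

\subsection{The conditions are sufficient}

Let $(f,g)$ be compatible, and let $\eps\geq0$. Call a fixed point of $f$ or $g$ \emph{large} if its multiplier differs from $1$ by more than $\eps$. Let $E_\eps\subset\Sigma(g)$ consist of the large fixed points of $g$ and the gaps that meet $\{|Dg-1|>\eps\}$. It contains every gap adjacent to a large point. It is finite if $\eps>0$, and $E_0=\Sigma(g)$.

Let $\mathcal P$ be the convex set of piecewise affine homeomorphisms of $[0,1]$ with finitely many break points, all in $\Fix(f)$. If $\psi\in\mathcal P$, and if $\tilde f\in\Diff([0,1])$ fixes $\Fix(f)$ pointwise, then $\tilde f$ preserves each affine piece of $\psi$. So $\psi\tilde f\psi^{-1}$ is a $C^1$-diffeomorphism, with
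\begin{equation}\label{affine}
D(\psi\tilde f\psi^{-1})\circ\psi=D\tilde f.
\end{equation}

\begin{prop}\label{model}
Assume that $E_\eps$ carries an admissible map. Then there are diffeomorphisms $g_C\in\Diff(\overline C)$, one for each gap $C$ of $f$, and a continuous path $(\psi_t)_{t\in[0,1)}$ in $\mathcal P$, such that:
\begin{itemize}
\item[\rm(i)] $|Dg_C-Df|\leq2\eps$ at both endpoints of $C$;
\item[\rm(ii)] $|Dg_C-1|\leq\eps$ wherever $g_C-\id$ has the sign opposite to that of $C$;
\item[\rm(iii)] for each $\delta>0$, we have $\|Dg_C-1\|\leq\delta$ for all but finitely many $C$;
\item[\rm(iv)] $\limsup_{t\to1}\|Dg\circ\psi_t-d\|\leq2\eps$, where $d=Dg_C$ on each gap $C$ and $d=Df$ on $\Fix(f)$.
\end{itemize}
\end{prop}

We also need an elementary lemma, proved in the Annex.

\begin{lem}\label{bernstein}
Let $G\in\Diff([0,1])$, $\eps>0$ and $\alpha\geq1\geq\beta>0$. Assume that $|DG-1|\leq\eps$ on $\{G<\id\}$, that $|DG(0)-\alpha|\leq2\eps$, and that $|DG(1)-\beta|\leq2\eps$. Then some polynomial $P$ fixes $0$ and $1$, exceeds the identity on $(0,1)$, and satisfies $DP(0)=\alpha$, $DP(1)=\beta$ and $\|DP-DG\|\leq4\eps$.
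\end{lem}

\head{End of the proof of Theorem~\ref{A} from Proposition~\ref{model}}

\smallskip\noindent
1. Take $\eps=0$. By (i), (iii) and \eqref{finite}, the function $d-Df$ is continuous. It vanishes on $\Fix(f)$ and has integral zero on each gap. So $f_1(x)=\int_0^xd$ defines a $C^1$-diffeomorphism, equal to the identity on $\Fix(f)$ and to $g_C$ on each gap $C$.

The set where $g_C-\id$ has the sign opposite to that of $C$ is empty. Indeed, by (ii), $g_C-\id$ would be constant on a component of this set, while vanishing on its boundary. Hence, for $t<1$, the map $f_t=(1-t)f+tf_1$ has the same fixed points, signs and multipliers as $f$.

Define a homeomorphism $\chi_t$ with $\chi_tf=f_t\chi_t$ as follows. It is the identity on $\Fix(f)$. In a gap with midpoint $z$, it fixes $z$, maps the segment between $z$ and $f(z)$ affinely onto the segment between $z$ and $f_t(z)$, and is extended by equivariance. Each $\chi_t(x)$ is continuous in $t$. By monotonicity, the path $(\chi_t)$ is $C^0$-continuous.

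Put $\varphi_t=\psi_t\chi_t$ and $g_t=\varphi_tf\varphi_t^{-1}=\psi_tf_t\psi_t^{-1}$. By \eqref{affine}, $g_t$ is a $C^1$-diffeomorphism and $\varphi_t$ preserves multipliers. By (iv),
\[\|Dg_t-Dg\|=\|Df_t-Dg\circ\psi_t\|\to0.\]
For each $t$, Theorem~\ref{B} provides $k_t\in\Diff([0,1])$ such that $\dist(k_t,\varphi_t)<1-t$ and $k_tfk_t^{-1}$ is $(1-t)$-close to $g_t$ in the $C^1$-distance. Lemma~\ref{path} now gives the isotopy.

\smallskip\noindent
2. Take $0<\eps<\frac14\min Dg$ with $7\eps<\min Dg$. By (iii) and \eqref{finite}, we have $|Df-d|\leq4\eps$ outside finitely many gaps. On each of these gaps, apply Lemma~\ref{bernstein} to $g_C$, with the multipliers of $f$ as endpoint derivatives. This requires an affine change of coordinates, which reverses the orientation if the gap is negative. Replace $f$ on these gaps by the resulting polynomials.

We obtain a $C^1$-map $\tilde f$ with the same fixed points, signs and multipliers as $f$, and with $\|D\tilde f-d\|\leq4\eps$. By (iv), $\|D\tilde f-Dg\circ\psi_t\|\leq7\eps$ for some $t$. In particular $D\tilde f>0$, so $\tilde f$ is a diffeomorphism. By \eqref{affine}, $\tilde g=\psi_t\tilde f\psi_t^{-1}$ satisfies $\|D\tilde g-Dg\|\leq7\eps$. As in part 1, $f$ is conjugate to $\tilde g$ by a homeomorphism preserving multipliers. By Theorem~\ref{B}, $\tilde g$ lies in the closure of the $C^1$-conjugacy class of $f$. Letting $\eps\to0$, so does $g$.
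\fin

\subsection{Proof of Proposition~\ref{model}}

Let $\Phi$ be admissible on $E_\eps$. By (C1), for $p\in H(g)$ we have $\theta(p)=0$ exactly when $p=0$, and likewise at $1$.

\head{Normalizing $\Phi$}
For each gap $B$ of $g$ whose left endpoint $p$ is large, redefine $\Phi(B)$ as the gap of $f$ with left endpoint $\theta(p)$. The signs agree, since they are determined by the multiplier. The map remains non-decreasing: values can only decrease, and every element before $B$ is sent to $\theta(p)$ or before it. Then do the symmetric operation for large right endpoints. By (C3), it does not undo the first one. From now on, a gap adjacent to a large point $p$ is sent to the gap adjacent to $\theta(p)$ on the same side.

\head{The maps $g_C$}
Call a gap $C$ of $f$ \emph{used} if it is a value of $\Phi$. In that case let $K_C$ be the closed convex hull of the union of the gaps in $\Phi^{-1}(C)$. These segments have disjoint interiors and are ordered like the gaps $C$. We enlarge them as follows:
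\begin{itemize}
\item if two used gaps $C<C'$ share an endpoint, we extend $K_C$ up to $\min K_{C'}$;
\item if $0$ or $1$ is an endpoint of a used gap $C$, we extend $K_C$ to that point.
\end{itemize}
The interiors remain disjoint and in the same order, and the endpoints of each $K_C$ are fixed by $g$. A gap $B\in E_\eps$ lies in $K_C$ exactly when $\Phi(B)=C$. Let $A_C\colon\overline C\to K_C$ be the increasing affine bijection. Put $g_C=A_C^{-1}gA_C$ if $C$ is used, and $g_C=\id$ otherwise.

A gap of $g$ inside $K_C$ whose sign is opposite to that of $C$ does not belong to $E_\eps$. This proves (ii). Property (iii) is proved like \eqref{finite}, since the $K_C$ have disjoint interiors and fixed endpoints.

Next, let $p$ be a large fixed point of $g$, let $B$ be a gap adjacent to it, and let $C=\Phi(B)$. Then
\begin{equation}\label{large}
A_C(\theta(p))=p.
\end{equation}
Indeed, $p\in K_C$. Either $p\in\{0,1\}$, or the gap on the other side of $p$ lies in a different segment $K_{C'}$. So $p$ is the endpoint of $K_C$ corresponding to $\theta(p)$.

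To prove (i), let $x$ be an endpoint of a gap $C$ of $f$. If $x$ is large, write $x=\theta(p)$. Then $C$ is the image of a gap adjacent to $p$, and \eqref{large} gives $Dg_C(x)=Df(x)$. If $C$ is used and $p=A_C(x)$ is large, then the gap adjacent to $p$ inside $K_C$ is sent to $C$. So $x=\theta(p)$, and we are in the previous case. In all other cases, $Df(x)$ and $Dg_C(x)$ are both within $\eps$ of $1$.

\head{The path $\psi_t$}
Enumerate the used gaps as $C_1,C_2,\dots$; the list may be finite or empty. Consider the assignments $0\mapsto0$, $1\mapsto1$, and $x\mapsto A_{C_i}(x)$ for $x\in\partial C_i$, $i\leq n$. Thanks to the enlargement, they define a non-decreasing function on a finite subset of $\Fix(f)$. Let $a_n$ be its piecewise affine extension. Then $(1-\frac1n)a_n+\frac1n\id$ belongs to $\mathcal P$. Joining these maps successively by segments, we get a path $\psi_t$ in $\mathcal P$ which converges uniformly to $A_C$ on each used $\overline C$.

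\head{Proof of (iv)}
Fix $\delta>\eps$, and let $Z=\{|Dg-1|\geq\delta\}$. The gaps of $g$ whose closure meets $Z$ are finitely many and belong to $E_\eps$. Let $\mathcal F$ be the set of their images under $\Phi$, and put $X=\bigcup_{C\in\mathcal F}\overline C$. On $X$, the bound (iv) follows from (i) and the convergence of $\psi_t$.

Let $y\in Z$. If $y$ is not fixed by $g$, it is interior to some $K_C$ with $C\in\mathcal F$. If it is fixed, it is large, and the gaps adjacent to $\theta(y)$ belong to $\mathcal F$. Their closures form a segment, which the maps $A_C$ send onto a neighbourhood of $y$ in $[0,1]$, by \eqref{large}. In both cases $\psi_t(X)$ contains a fixed neighbourhood of $y$ for $t$ near $1$. By compactness, $Z\subset\psi_t(X)$ for $t$ near $1$. So $|Dg\circ\psi_t-1|<\delta$ outside $X$.

We also have $|d-1|<\delta$ outside $X$. On unused gaps, $d=1$. If $C\notin\mathcal F$ is used, the interior of $K_C$ misses $Z$, because $Z\subset\bigcup_{C'\in\mathcal F}K_{C'}$. Finally, a fixed point of $f$ with $|Df-1|\geq\delta$ is $\theta(y)$ for some $y\in Z$, so it lies in $X$.

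The limit superior in (iv) is therefore at most $2\delta$, for every $\delta>\eps$.
\fin

\section{Groups of subexponential growth: proof of Theorem~\ref{D}}\label{s5}

Let $S$ be a finite symmetric generating set, with word length $|\gamma|$. As before, $t\to1$ along a sequence or continuously. Choose $\psi_t\in\Diff(M)$ so close to $\varphi_t$ that $\dist(\psi_t,\varphi_t)\to0$ and $\tau_t=\psi_t\rho\psi_t^{-1}\to\sigma$ uniformly. No continuity in $t$ is required.

Let $\tau$ be $\sigma$ or one of the $\tau_t$. It has no hyperbolic fixed point, so summing \eqref{u1} along a word gives $\|\log D\tau(\gamma)\|=o(|\gamma|)$. Fix $\eps>0$. Since $\Gamma$ has subexponential growth, the formula
\[H_\tau(x)=\frac{\sum_\gamma e^{-\eps|\gamma|}\int_0^xD\tau(\gamma)}{\sum_\gamma e^{-\eps|\gamma|}}\]
defines a $C^1$-diffeomorphism of $M$. Replacing $\gamma$ by $\gamma s$ changes each weight by a factor at most $e^\eps$. So $\|\log D(H_\tau\tau(s)H_\tau^{-1})\|\leq\eps$ for all $s\in S$.

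Each integral above is the length of $\tau(\gamma)([0,x])$. Hence $H_{\tau_t}\to H_\sigma$ uniformly. It follows that $G_t=H_\sigma^{-1}H_{\tau_t}\to\id$ and $\sigma_t=G_t\tau_tG_t^{-1}\to\sigma$ uniformly. Put $\ell=\log DH_\sigma$. Since $H_\sigma\sigma_tH_\sigma^{-1}=H_{\tau_t}\tau_tH_{\tau_t}^{-1}$, the two functions
\[\log D\sigma_t(s)+\ell\circ\sigma_t(s)-\ell\qquad\text{and}\qquad\log D\sigma(s)+\ell\circ\sigma(s)-\ell\]
have norm at most $\eps$. As $\ell$ is continuous, $\limsup_t\|\log D\sigma_t(s)-\log D\sigma(s)\|\leq2\eps$.

Now let $\eps=\eps(t)$ tend to $0$ slowly enough. The maps $k_t=G_t\psi_t$ then satisfy $\dist(k_t,\varphi_t)\to0$ and $k_t\rho k_t^{-1}\to\sigma$ in the $C^1$-topology. This settles the case of sequences, and Lemma~\ref{path} settles the case of paths.
\fin

\head{Proof of Corollary~\ref{free}}
Let $\rho,\sigma$ be the two actions, with $d\geq1$, and let $\mathcal R$ be the action by the corresponding rotations. Theorem~\ref{C} gives an isotopy $(h_t)$ from $\rho$ to $\mathcal R$. It suffices to find an isotopy $(h'_t)$ from $\mathcal R$ to $\sigma$. Indeed, as in \cite[Section~5.2]{Fa}, $h'_th_{r(t)}$ is then an isotopy from $\rho$ to $\sigma$ if $r$ is continuous, $r(0)=0$, and $r(t)\to1$ fast enough.

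The distribution function of a $\sigma$-invariant probability gives a continuous monotone map $\pi$ of degree one with $\pi\sigma=\mathcal R\pi$. Non-trivial elements have irrational rotation number, so $\Z^d$ permutes the fibres of $\pi$ freely. Hence there is a $\sigma$-invariant function $b\colon S^1\to[0,1]$, not necessarily continuous, which is strictly increasing on each non-trivial fibre.

Let $Y_1\subset Y_2\subset\cdots$ be finite subsets of $S^1$ with dense union, and pass to lifts. For small $\eta>0$, the function $\pi+\eta b$ is strictly increasing on the lift of $Y_n\cup\sigma(S)Y_n$. Extend it from this set to a lifted circle homeomorphism $\zeta_n$. Then $\zeta_n\sigma(s)=\mathcal R(s)\zeta_n$ on $Y_n$ for all $s\in S$. This relation also holds for every convex combination $\zeta$ of $\zeta_n$ and $\zeta_{n+1}$, so $\zeta^{-1}\mathcal R(s)\zeta$ agrees with $\sigma(s)$ on $Y_n$. By monotonicity, $\zeta^{-1}\mathcal R\zeta\to\sigma$ uniformly along the piecewise linear path through the $\zeta_n$. Theorem~\ref{D} provides $(h'_t)$.
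\fin

\section{Annex: proof of Lemma~\ref{bernstein}}

Let $v=\max(G-\id,0)$. By hypothesis, $v-(G-\id)=\max(\id-G,0)$ is $\eps$-Lipschitz. For $n\geq4$, set
\[a_0=a_n=0,\qquad a_1=\frac{\alpha-1}n,\qquad a_{n-1}=\frac{1-\beta}n,\]
and $a_k=v(k/n)+n^{-2}$ for $2\leq k\leq n-2$. Define
\[P(x)=x+\sum_{k=0}^na_k\binom nkx^k(1-x)^{n-k}.\]
This polynomial fixes $0$ and $1$, has derivatives $\alpha$ and $\beta$ there, and exceeds the identity on $(0,1)$.

The Bernstein polynomial $B_nG$ is given by the same formula with $b_k=(G-\id)(k/n)$ in place of $a_k$. Since $G$ is $C^1$, we have $DB_nG\to DG$ uniformly. At each point, $DP-DB_nG$ is a convex combination of the numbers $n(e_{k+1}-e_k)$, where $e_k=a_k-b_k$.

Write $e_k=\max(\id-G,0)(k/n)+r_k$, with $r_k=a_k-v(k/n)$. For $k\neq1,n-1$ we have $|r_k|\leq n^{-2}$. Moreover,
\[nr_1\to(\alpha-1)-\max(DG(0)-1,0),\qquad nr_{n-1}\to(1-\beta)-\max(1-DG(1),0).\]
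Both limits have absolute value at most $2\eps$, because $\alpha\geq1\geq\beta$. The indices $1$ and $n-1$ are not consecutive, so $\|DP-DB_nG\|\leq3\eps+o(1)$. Thus $\|DP-DG\|\leq4\eps$ for large $n$.
\fin

\end{document}
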